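\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Op}{\mathsf{Op}}
\newcommand{\RelOp}{\mathsf{RelOp}}
\newcommand{\dsets}{\mathbf{dSets}}
\newcommand{\omg}{\mathbf{\Omega}}
\newcommand{\PSh}{\mathcal{P}(\omg)}
\newcommand{\Nd}{\mathcal{N}_d}
\newcommand{\Nx}{\mathcal{N}_\xi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
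\newcommand{\cO}{\mathcal{O}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\colim}{\mathsf{colim}}

\begin{document}

\title{The subdivision functor for $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $\infty$-operad is a localization of a simple broad poset: a discrete $\Sigma$-free operad with at most one operation for given inputs and output, and with no isomorphisms other than identities. The delocalization is the left adjoint in a Quillen equivalence between dendroidal sets and a new model structure on relative operads. Its right adjoint computes the localization of any relative operad. We also obtain a Thomason model structure on operads which models connective spectra, and we show that every unital $\infty$-operad is a universal localization of an operad of disjoint inclusions of sets.
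\end{abstract}

\keywords{Localization, $\infty$-operads, dendroidal sets, relative operads, broad posets.}

\maketitle
\tableofcontents

\section*{Introduction and main results}

\noindent An $\infty$-category can always be described by strict data. By Joyal's delocalization theorem, proven by Stevenson \cite{Ste}, it is a localization of an ordinary category. Barwick and Kan \cite{BK}, building on Thomason's model structure on categories \cite{Tho80}, proved more: relative categories form a model category for $\infty$-categories, and its cofibrant objects are relative \emph{posets}.

The operadic version of Joyal's theorem is due to Pratali, who attaches to a dendroidal set $X$ a discrete $\Sigma$-free operad of elements $(\omg/X)^\otimes$.

\begin{theorem*}[Pratali {\cite[Theorem 3.13]{Pra}}]
For $X$ normal, the root functor $\Nd(\omg/X)^\otimes\to X$ is a localization at the root preserving morphisms.
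\end{theorem*}

Arakawa, Carmona and Pratali deduced that localization is an equivalence from the homotopy theory of relative operads to that of $\infty$-operads \cite{ACP25}. They later showed that it is computed by the Segal completion of a relative Rezk nerve \cite{ACP26}. In \cite{ACP25} they remark that an operadic version of the Barwick--Kan model structure should be possible in principle, but do not construct one.

The operad of elements is far from being a poset. It is infinite whenever $X$ is nonempty, and for the one-point category it is $\Delta$. The basic geometric example is much more rigid. The little disks operad $\mathbb{E}_n$ is a localization of the operad of open disks in $\mathbb{R}^n$ and disjoint inclusions \cite[\S5.4.5]{HA}, where an operation is determined by its inputs and its output.

\begin{center}
\emph{\textbf{Question}. Is every $\infty$-operad a localization of an operad of this rigid kind, and can delocalization be made into a Quillen equivalence?}
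\end{center}

We answer both parts affirmatively.

\subsection*{Main results}

Call an operad a \emph{simple broad poset} if it has at most one operation for given inputs and output, the inputs of each operation are distinct, and all isomorphisms are identities. We attach to each tree $T$ a finite relative operad $\xi T$ of this kind, its \emph{subdivision} (Definition \ref{def:xi}). This gives an adjunction
\[
\xi\colon\dsets\rightleftarrows\RelOp:\Nx,\qquad (\Nx P)_T=\RelOp(\xi T,P).
\]

\begin{theorem*}[\ref{thm:formula} and \ref{thm:main}]
For every relative operad $(P,W)$, the natural map $\Nd P\to\Nx P$ is a localization at $W$.

For every normal dendroidal set $X$, the operad $\xi X$ is a simple broad poset, finite if $X$ is finite, and the unit $X\to\Nx\xi X$ is an operadic weak equivalence. Hence $X$ is naturally equivalent to the localization of $\xi X$.
\end{theorem*}

\begin{theorem*}[\ref{thm:model}]
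The category $\RelOp$ has a left proper combinatorial model structure whose weak equivalences are the maps inducing equivalences on localizations. Every cofibrant object is a simple broad poset, and $(\xi,\Nx)$ is a Quillen equivalence with the operadic model structure on $\dsets$.
\end{theorem*}

Our proofs do not use the theorems of \cite{Pra,ACP25,ACP26}, and they give the equivalence of \cite{ACP25} as a corollary.

Inverting all unary operations, we obtain a model structure on $\Op$ itself which is Quillen equivalent to the stable model structure of \cite{BN}, and so models connective spectra (Theorem \ref{thm:thomason}). Earlier results in this direction are an equivalence of homotopy theories, due to Johnson and Yau \cite{JY}, and Fuentes-Keuthan's model structure on a full subcategory of based multicategories, which extends to a semi-model structure on all based multicategories \cite{FK}.

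Finally, we show that the example of disks is typical. For a set $S$, let $\cD(S)$ be the operad whose objects are the pairs $K\subseteq U\subseteq S$ with $U\neq\emptyset$. It has one operation $((K_1,U_1),\dots,(K_n,U_n))\to(K,U)$ if the $U_k$ are pairwise disjoint subsets of $U$ and $K\subseteq\bigcup_k K_k$, and none otherwise. On the objects with $K=\emptyset$, these are the disjoint inclusions that govern prefactorization algebras.

\begin{theorem*}[\ref{thm:sets}]
For every $\infty$-operad $\cO$ there are a set $S$, a \emph{full} suboperad $P\subseteq\cD(S)$, and a localization $\Nd P\to\cO$ which remains a localization after any base change. If $\cO$ is unital, one can take $K=\emptyset$ for all objects of $P$.
\end{theorem*}

For $\infty$-categories, the existence of universal localizations by posets is in \cite[\S6.3.7]{Ker}.

Several of our tools adapt known ones. The functor $\xi$ is modelled on the two-fold subdivisions of \cite{Tho80,BK}. The attachments of Section \ref{sec:loc} are an operadic form of the duals of Thomason's Dwyer maps; see \cite{HORR} for the $\infty$-categorical behaviour of the latter. The proof of Theorem \ref{thm:formula} combines the bisimplicial argument of \cite{LTW} with the resolution by strings of weak equivalences used in \cite{AC,ACP26}. A related marked $\mathrm{Ex}$ functor computes localizations of quasicategories with a calculus of fractions \cite{CKL}.

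\section{Preliminaries}

\noindent Our general reference for dendroidal sets is \cite{HM}.

\subsection{Discrete operads}

An \emph{operad} is a small colored symmetric operad in sets, with nullary operations allowed. They form the category $\Op$.

\begin{deff}[\cite{Wei,Per}]
An operad $P$ is a \emph{broad poset} if every set $P(x_1,\dots,x_n;y)$ has at most one element and every isomorphism of $P$ is an identity. It is \emph{simple} if, in addition, the inputs of every operation are pairwise distinct.
\end{deff}

A broad poset is simple exactly when it is $\Sigma$-free. A simple broad poset with finitely many objects has finitely many operations, and we then call it \emph{finite}.

A \emph{relative operad} is an operad $P$ with a set $W$ of unary operations, the \emph{weak equivalences}, which contains the identities and is closed under composition. Maps of relative operads preserve weak equivalences. The resulting category $\RelOp$ is locally finitely presentable, and the forgetful functor to $\Op$ preserves limits and colimits. We regard an operad $P$ as a relative operad whose weak equivalences are the identities. We write $P^\sharp$ for $P$ with all unary operations as weak equivalences.

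Let $f,f'\colon P\to Q$ be maps of relative operads. A \emph{natural weak equivalence} $\theta\colon f\Rightarrow f'$ is a family of weak equivalences $\theta_x\colon fx\to f'x$ such that
\[
\theta_y\circ f(p)=f'(p)\circ(\theta_{x_1},\dots,\theta_{x_n})\qquad\text{for all }n\geq0\text{ and }p\in P(x_1,\dots,x_n;y).
\]
This equation is automatic when $Q$ is a broad poset. Maps and natural weak equivalences form a category $w(P,Q)$. Two maps are \emph{homotopic} if they lie in the same connected component of $w(P,Q)$, and a \emph{homotopy equivalence} is a map with an inverse up to homotopy.

\subsection{The dendroidal category}\label{sec:trees}

We identify a tree with the operad it generates and with the dendroidal set it represents. We write $\eta$ for the tree without vertices, $C_n$ for the $n$-corolla, and $\Nd$ for the dendroidal nerve. Edges are ordered by $e\leq e'$ if the path from $e$ to the root contains $e'$. Leaves are minimal, and the edges $\geq e$ form a chain. We use the following facts.

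\begin{enumerate}
\item[(T1)] A tree is a simple broad poset. It has an operation $(e_1,\dots,e_n)\to e$ if and only if the $e_k$ are pairwise incomparable, all $e_k\leq e$, and every leaf $\lambda\leq e$ satisfies $\lambda\leq e_k$ for some $k$.
\item[(T2)] Maps of trees preserve both $\leq$ and incomparability. Indeed, by (T1), $e\leq e'$ means that $e$ is an input of an operation with output $e'$, and two edges are incomparable when they occur as two of the inputs of one operation.
\item[(T3)] A \emph{face} of $T$ is a representable subobject of $T$. The image of any map of trees is a face, so every subobject of $T$ is a union of faces. A tree has finitely many faces, and $\partial T$ is the union of the proper ones.
\end{enumerate}

\subsection{Dendroidal homotopy theory}

Let $\PSh$ be the $\infty$-category of presheaves of spaces on $\omg$, with mapping spaces $\Map$. We regard dendroidal sets as discrete objects of $\PSh$. We rely on three results of Cisinski and Moerdijk.

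\begin{enumerate}
\item[(H1)] The operadic model structure on $\dsets$ is left proper and combinatorial. Its cofibrations are the normal monomorphisms, that is, the transfinite composites of pushouts of boundary inclusions $\partial T\to T$ \cite{CM11,HM}. We call a normal dendroidal set \emph{finite} if it is built from finitely many such cells.
\item[(H2)] The complete dendroidal Segal spaces, which we call \emph{$\infty$-operads}, form a reflective subcategory $\Op_\infty\subseteq\PSh$. The reflector $\ell$ restricts to a functor on $\dsets$ which exhibits $\Op_\infty$ as the $\infty$-category underlying the operadic model structure \cite[Corollary 6.7]{CM13}.
\item[(H3)] Let $X$ be normal and $Z$ fibrant. If all components of a homotopy $X\otimes C_1\to Z$ are equivalences in $Z$, then its two ends agree in the homotopy category \cite[3.1 and Proposition 3.3]{CM13}.
\end{enumerate}

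The result cited in (H2) is a left Quillen equivalence, so a priori it concerns normal objects. To extend it to all objects, it is enough that $\ell$ inverts every trivial fibration $X'\to X$. Since colimits in $\PSh$ are universal, this map is the colimit of the maps $X'\times_XT\to T$ over all $T\to X$. These are trivial fibrations between normal objects, so $\ell$ inverts them.

Pushouts along monomorphisms and filtered colimits of dendroidal sets remain colimits in $\PSh$. By (H2) they are therefore homotopy colimits. In particular, operadic weak equivalences are stable under filtered colimits.

\section{Localization of relative operads}\label{sec:loc}

\subsection{The definition of localization}

Let $Y\in\PSh$, and let $W$ be a set of unary operations of $Y$, that is, of points of $Y(C_1)$. For an $\infty$-operad $Z$, let $\Map^W(Y,Z)\subseteq\Map(Y,Z)$ be the union of the components of those maps which send $W$ to equivalences.

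\begin{deff}
A map $Y\to Y'$ in $\PSh$ is a \emph{localization at $W$} if it induces an equivalence $\Map(Y',Z)\simeq\Map^W(Y,Z)$ for every $\infty$-operad $Z$.
\end{deff}

By completeness of $Z$, a localization is obtained by a homotopy pushout along $\coprod_WC_1\to\coprod_W\eta$. This notion therefore agrees with that of \cite[Proposition 2.4]{Pra}. A localization at some set is also a localization at the set of all the unary operations that it inverts.

For a relative operad $(P,W)$, let $LP\in\Op_\infty$ be the localization of $\Nd P$ at $W$. A map $f$ of relative operads is a \emph{local equivalence} if $Lf$ is an equivalence.

\begin{lemma}\label{lem:colim}
Let $Y_j\to Y'_j$ be a diagram of maps in $\PSh$, each a localization at a set $W_j$. Then $\colim Y_j\to\colim Y_j'$ is a localization at the union of the images of the $W_j$.
\end{lemma}

\begin{proof}
The map $\lim\Map(Y'_j,Z)\to\lim\Map(Y_j,Z)$ is a limit of inclusions of components. It is thus the inclusion of those points whose image in each $\Map(Y_j,Z)$ lies in $\Map^{W_j}(Y_j,Z)$.
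\end{proof}

\begin{lemma}\label{lem:Lhtpy}
Homotopic maps $P\to Q$ induce homotopic maps $LP\to LQ$. Hence homotopy equivalences are local equivalences.
\end{lemma}

\begin{proof}
A natural weak equivalence $f\Rightarrow f'$ gives a map to $Q$ from the Boardman--Vogt tensor product of $P$ and $C_1$, and so a map $\Nd P\otimes C_1\to\Nd Q$. Precompose it with a normalization of $\Nd P$, and postcompose it with a localization $\Nd Q\to Z$ with $Z$ fibrant. The components become equivalences. By (H3), the two maps $\Nd P\to LQ$ are homotopic, and the universal property of $LP$ gives $Lf\simeq Lf'$.
\end{proof}

\subsection{Attachments}

A \emph{sieve} in a relative operad $B$ is a full relative suboperad $D$ such that every operation with output in $D$ has all its inputs in $D$. A dendrex of $\Nd B$ whose root lies in $D$ belongs to $\Nd D$.

\begin{construction}
Let $D\subseteq B$ be a sieve and let $g\colon D\to A$ be a map of relative operads. Extend $g$ to the objects of $A\sqcup D$ by the identity on $A$, and call the extension $\bar g$. The \emph{attachment} $M=M(g,B)$ has the objects of $A\sqcup B$, and operations
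\[
M(x_1,\dots,x_n;y)=
\begin{cases}
B(x_1,\dots,x_n;y)&\text{if $y$ and all $x_k$ lie in $B$},\\
A(\bar gx_1,\dots,\bar gx_n;y)&\text{if $y\in A$ and all $x_k$ lie in $A\sqcup D$},\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Operations with output in $B$ are composed in $B$. An operation with output in $D$ lies in $D$; to substitute it into an operation with output in $A$, apply $g$ and compose in $A$. A unary operation of $M$ is a weak equivalence if the corresponding operation of $B$ or $A$ is one.
\end{construction}

Both $A$ and $B$ are full relative suboperads of $M$. For $x\in A\sqcup D$, let $\epsilon_x\colon x\to\bar gx$ be the weak equivalence corresponding to the identity of $\bar gx$.

\begin{prop}\label{prop:attach}
In the situation above, the following hold.
\begin{enumerate}
\item Maps $M(g,B)\to Z$ correspond to triples $(\alpha,\beta,\theta)$ of maps $\alpha\colon A\to Z$ and $\beta\colon B\to Z$ and a natural weak equivalence $\theta\colon\beta|_D\Rightarrow\alpha g$.
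\item For every $u\colon A\to A'$, the following square is a pushout in $\RelOp$, and $L$ sends it to a pushout in $\Op_\infty$:
\[
\begin{tikzcd}
A\ar[r,"u"]\ar[d]&A'\ar[d]\\ M(g,B)\ar[r]&M(ug,B).
\end{tikzcd}
\]
\item If $A$ and $B$ are broad posets, or simple broad posets, then so is $M(g,B)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The $\epsilon_d$ form a natural weak equivalence from the inclusion of $D$ to $g$, so every map yields a triple. An operation $(x_1,\dots,x_n)\to y$ with $y\in A$ is uniquely of the form $q\circ(\epsilon_{x_1},\dots,\epsilon_{x_n})$ with $q$ in $A$. Given a triple, we must send it to $\alpha(q)\circ(\theta_{x_1},\dots,\theta_{x_n})$, where $\theta_x=\id$ for $x\in A$. This rule preserves weak equivalences and the symmetric group actions. It preserves composition because $\theta$ is natural.

(2) The square is a pushout by (1). For the second claim, note that $M(g,D)$ and $B$ are sieves in $M(g,B)$. Together they contain all objects, and their intersection is $D$. Looking at the root of a dendrex, we find
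\[
\Nd M(g,B)=\Nd M(g,D)\sqcup_{\Nd D}\Nd B .
\]
This is a pushout along monomorphisms, and every weak equivalence lies in one of the two pieces. By Lemma \ref{lem:colim}, $L$ sends the left square of
\[
\begin{tikzcd}
D\ar[r]\ar[d]&M(g,D)\ar[r]\ar[d]&M(ug,D)\ar[d]\\
B\ar[r]&M(g,B)\ar[r]&M(ug,B)
\end{tikzcd}
\]
to a pushout. The same holds for the outer rectangle, and hence for the right square. Finally, $A\to M(g,D)$ is a homotopy equivalence: the triple $(\id,g,\id)$ defines a retraction $\bar g$, and $\epsilon\colon\id\Rightarrow\bar g$ is a natural weak equivalence. The same is true of $A'\to M(ug,D)$. We conclude by Lemma \ref{lem:Lhtpy}.

(3) Every nonempty set of operations of $M$ is a set of operations of $A$ or of $B$. There are no unary operations from $A$ to $B$, so every isomorphism lies in $A$ or in $B$. An operation of $M$ with a repeated input corresponds to an operation of $A$ or $B$ with a repeated input.
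\end{proof}

\begin{example}\label{ex:interval}
Let $\II$ be the broad poset with objects $0$ and $1$ which has an operation $(i_1,\dots,i_n)\to j$ exactly when all $i_k\leq j$. Take all its unary operations as weak equivalences. Then $P\times\II\cong M(\id_P,P)$. So a map $P\times\II\to Q$ is the same as a natural weak equivalence between two maps $P\to Q$. Note that $\eta\times\II=C_1^\sharp$.
\end{example}

\section{The delocalization theorem}

\subsection{The subdivision functor}

We begin with an operadic version of the Grothendieck construction, as used for homotopy colimits in \cite{Tho79}.

\begin{construction}\label{con:groth}
Let $I$ be a poset and $F\colon I\to\omg$ a functor. The objects of $\int_IF$ are the pairs $p=(i,e)$ with $i\in I$ and $e$ an edge of $F(i)$. We write $|p|=i$, and for $j\geq i$ we write $\varphi_jp$ for the image of $e$ in $F(j)$.

For $|q|=j$, there is a unique operation $(p_1,\dots,p_n)\to q$ if all $|p_k|\leq j$ and $F(j)$ has an operation $(\varphi_jp_1,\dots,\varphi_jp_n)\to\varphi_jq$. Otherwise there is none. An operation $p\to q$ is a weak equivalence if $\varphi_jp=\varphi_jq$. By (T1), $\int_IF$ is a simple broad poset.
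\end{construction}

For a subobject $X$ of a tree $T$, let $\Ch(X)$ be the set of nonempty chains of faces of $T$ contained in $X$, ordered by \emph{reverse} inclusion. Taking the smallest face of a chain is a functor $\min\colon\Ch(X)\to\omg$.

\begin{deff}\label{def:xi}
The \emph{subdivision} of a tree $T$ is the relative operad $\xi T=\int_{\Ch(T)}\min$.
\end{deff}

Explicitly, an object of $\xi T$ is a pair $(\sigma,e)$, where $\sigma$ is a chain of faces and $e$ is an edge of $\min\sigma$. There is an operation
\[
((\sigma_1,e_1),\dots,(\sigma_n,e_n))\longrightarrow(\sigma,e)
\]
exactly when all $\sigma_k\supseteq\sigma$ and $\min\sigma$ has an operation $(e_1,\dots,e_n)\to e$. The weak equivalences are the operations $(\sigma',e)\to(\sigma,e)$.

A map of trees $f$ acts by $(\sigma,e)\mapsto(f\sigma,fe)$, where $f\sigma$ is the chain of images of the faces in $\sigma$. This is well defined because $\min f\sigma=f(\min\sigma)$. Left Kan extension of $\xi\colon\omg\to\RelOp$ gives the adjunction
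\[
\xi\colon\dsets\rightleftarrows\RelOp:\Nx .
\]
Each $\xi T$ is finite and nonempty, so $\Nx$ preserves filtered colimits and the initial object. The projections $\pi_T\colon\xi T\to T$, $(\sigma,e)\mapsto e$, are natural in $T$. Precomposition with them defines a natural map
\[
\nu_P\colon\Nd P\longrightarrow\Nx P.
\]

\begin{lemma}\label{lem:pi}
The map $\pi_T$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
It has the section $s(e)=(\{T\},e)$. Since $\min(\sigma\cup\{T\})=\min\sigma$, the rule $t(\sigma,e)=(\sigma\cup\{T\},e)$ is an endomorphism of $\xi T$. The weak equivalences
\[
(\sigma,e)\longleftarrow(\sigma\cup\{T\},e)\longrightarrow(\{T\},e)
\]
give a zigzag $\id\Leftarrow t\Rightarrow s\pi_T$.
\end{proof}

\begin{prop}\label{prop:cell}
For every tree $T$, the map $\xi\partial T\to\xi T$ is isomorphic to an attachment $A\to M(g,B)$ in which $B$ is a finite simple broad poset.
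\end{prop}

\begin{proof}
For $X\subseteq T$, write $\xi'X=\int_{\Ch(X)}\min$, a full relative suboperad of $\xi T$. Let $R$ be a maximal face of $X$, and let $X'$ be the union of the other faces of $X$. Then $X=X'\sqcup_{\partial R}R$.

Let $B\subseteq\xi'X$ be the full suboperad on the pairs $(\sigma,e)$ with $R\in\sigma$. Since $R$ is then the largest face of $\sigma$, the operad $B$ depends only on $R$. Let $D\subseteq B$ be the sieve on the pairs with $\sigma\neq\{R\}$, and define
\[
g\colon D\longrightarrow\xi'\partial R\subseteq\xi'X',\qquad g(\sigma,e)=(\sigma\smallsetminus\{R\},e).
\]
This is a map of relative operads, as removing $R$ does not change the smallest face.

An operation of $\xi'X$ with output in $B$ has its inputs in $B$. Now consider an output $(\sigma,e)$ with $R\notin\sigma$. For any chain $\sigma_k$, the condition $\sigma_k\supseteq\sigma$ is equivalent to $\sigma_k\smallsetminus\{R\}\supseteq\sigma$, and it excludes $\sigma_k=\{R\}$. Thus $\xi'X$ is the attachment of $B$ to $\xi'X'$ along $g$. Applying this to $X$ and to $R$, Proposition \ref{prop:attach}(2) gives
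\[
\xi'X=\xi'X'\sqcup_{\xi'\partial R}\xi'R .
\]

The canonical map $\xi X\to\xi T$ lands in $\xi'X$. We show that $\xi X\to\xi'X$ is an isomorphism, by induction on the number of faces of $X$. This is clear if $X$ is empty or is itself a face. Otherwise $X'$, $\partial R$ and $R$ all have fewer faces than $X$, and we use the displayed pushout and the cocontinuity of $\xi$. The proposition is the case $X=R=T$, $X'=\partial T$.
\end{proof}

\subsection{A formula for localization}

\begin{lemma}\label{lem:Nhtpy}
The functor $\Nx$ sends homotopy equivalences to operadic weak equivalences. The map $\nu_P$ sends the weak equivalences of $P$ to equivalences of $\ell\Nx P$.
\end{lemma}

\begin{proof}
Every map $\alpha\colon\xi\partial T\to\II$ extends to $\xi T$. Indeed, by Propositions \ref{prop:cell} and \ref{prop:attach}(1), we may take $\beta$ constant at $0$, with the only possible $\theta$. Hence $\Nx\II\to\ast$ is a trivial fibration. Since $\Nx$ preserves products, the projection $\Nx(P\times\II)\to\Nx P$ is a trivial fibration for every $P$.

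The two inclusions $P\to P\times\II$ induce sections of this projection, so they agree in the homotopy category. By Example \ref{ex:interval}, $\Nx$ sends homotopic maps to equal maps in the homotopy category. This proves the first claim.

By naturality, it suffices to prove the second claim for the arrow of $C_1^\sharp=\eta\times\II$. Its image in $\Nx(\eta\times\II)$ is sent to a degenerate edge by the weak equivalence $\Nx(\eta\times\II)\to\Nx\eta$. It is therefore an equivalence.
\end{proof}

\begin{theorem}\label{thm:formula}
For every relative operad $(P,W)$, the map $\nu_P\colon\Nd P\to\Nx P$ is a localization at $W$. In particular $\ell\Nx P\simeq LP$, naturally in $P$.
\end{theorem}

\begin{proof}
For $m\geq0$, define a relative operad $P^m$ as follows. Its objects are the strings $x^0\to\dots\to x^m$ in $W$. An operation $(x_1,\dots,x_n)\to y$ is a family of operations $p^a\in P(x_1^a,\dots,x_n^a;y^a)$, for $0\leq a\leq m$, which commutes with the arrows of the strings. It is a weak equivalence if all $p^a$ are. This defines a simplicial relative operad $P^\bullet$ with $P^0=P$, and $\RelOp(Q,P^\bullet)$ is the nerve of $w(Q,P)$.

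The inclusion $c\colon P\to P^m$ of constant strings is a homotopy equivalence. Indeed, $\mathrm{ev}_0\circ c=\id$, and the composites $x^0\to x^a$ give $c\circ\mathrm{ev}_0\Rightarrow\id$. By Lemmas \ref{lem:Lhtpy} and \ref{lem:Nhtpy}, all the structure maps of $LP^\bullet$ and of $\ell\Nx P^\bullet$ are equivalences.

At a tree $T$, the map $\nu\colon\Nd P^\bullet\to\Nx P^\bullet$ is the nerve of the functor
\[
\pi_T^*\colon w(T,P)\longrightarrow w(\xi T,P).
\]
Natural weak equivalences induce natural transformations between precomposition functors, so by Lemma \ref{lem:pi} this nerve is a homotopy equivalence. Hence $\nu$ induces an equivalence on colimits over $\Delta^{\mathrm{op}}$ in $\PSh$.

Fix an $\infty$-operad $Z$. By Lemma \ref{lem:Nhtpy}, precomposition with $\nu$ factors as
\[
\Map(\Nx P^\bullet,Z)\longrightarrow\Map(LP^\bullet,Z)\longrightarrow\Map(\Nd P^\bullet,Z),
\]
where the second map is in each degree an inclusion of components. Pass to totalizations. The composite becomes an equivalence by the previous paragraph, and the second map remains an inclusion of components. So both maps become equivalences. The first two cosimplicial spaces have invertible structure maps, so their totalizations are their terms of degree zero. Thus $\Map(\Nx P,Z)\to\Map(LP,Z)=\Map^W(\Nd P,Z)$ is an equivalence.
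\end{proof}

\subsection{The delocalization result}

\begin{prop}\label{prop:glue}
Let $X\to Y$ be a normal monomorphism, let $\xi X\to P$ be any map of relative operads, and put $Q=P\sqcup_{\xi X}\xi Y$.
\begin{enumerate}
\item The map $\Nx P\sqcup_XY\to\Nx Q$ is an operadic weak equivalence.
\item If $P$ is a broad poset, or a simple broad poset, then so is $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\partial T\to T$, claim (2) follows from Propositions \ref{prop:cell} and \ref{prop:attach}. The general case follows from (H1), since both classes of operads are closed under filtered colimits.

Call $X\to Y$ \emph{good} if (1) holds for all maps $\xi X\to P$. Good maps are stable under pushout, which changes neither side of (1). They are stable under composition by left properness. They are stable under transfinite composition because $\Nx$ preserves filtered colimits and weak equivalences are stable under them. It remains to show that $\partial T\to T$ is good, which we do by induction on the number of faces of $T$.

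The dendroidal set $\partial T$ is built by attaching the proper faces of $T$, so $\emptyset\to\partial T$ is good. Taking $P=\emptyset$, we see that the unit $\partial T\to\Nx\xi\partial T$ is a weak equivalence. The unit $T\to\Nx\xi T$ is one too. Indeed, its composite with the weak equivalence $\Nx\pi_T$ is $\nu_T$, which by Theorem \ref{thm:formula} is a localization at identities. Now consider
\[
\begin{tikzcd}
\partial T\ar[r,"\sim"]\ar[d]&\Nx\xi\partial T\ar[r]\ar[d]&\Nx P\ar[d]\\
T\ar[r,"\sim"]&\Nx\xi T\ar[r]&\Nx Q.
\end{tikzcd}
\]
The right square is a homotopy pushout, by Theorem \ref{thm:formula} and Propositions \ref{prop:cell} and \ref{prop:attach}(2). Hence so is the outer rectangle, which proves (1).
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a normal dendroidal set. Then $\xi X$ is a simple broad poset, finite if $X$ is finite. In the natural diagram
\[
\Nd\xi X\xrightarrow{\ \nu\ }\Nx\xi X\longleftarrow X,
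\]
the first map is a localization at the weak equivalences of $\xi X$, and the second is an operadic weak equivalence. In particular, every $\infty$-operad is a localization of a simple broad poset.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:glue} to $\emptyset\to X$ with $P=\emptyset$, and apply Theorem \ref{thm:formula} to $\xi X$. By Proposition \ref{prop:cell}, each cell of $X$ contributes finitely many objects to $\xi X$. The last claim follows because every $\infty$-operad is presented by a normal dendroidal set.
\end{proof}

The natural comparison here is a zigzag. If $X$ is also fibrant, it can be realized by a single map $\Nd\xi X\to X$, since $\Nd\xi X$ is normal.

\begin{example}
Let $X$ be $C_2$ with its three edges identified. It presents the free operad on one binary operation. The operad $\xi X$ has seven objects. It is generated by weak equivalences $x\leftarrow u_k\to v_k$, for $k=0,1,2$, and one operation $(v_1,v_2)\to v_0$.
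\end{example}

\section{Localization and model structures}

\subsection{The model structure on relative operads}

Let $\cM$ denote $\dsets$ with the operadic model structure, or with its left Bousfield localization at a set of maps. Then $\cM$ is left proper and combinatorial, and its weak equivalences are stable under filtered colimits.

\begin{lemma}\label{lem:transfer}
Let $F\colon\dsets\rightleftarrows\cC:G$ be an adjunction with $\cC$ locally presentable. Suppose that $G$ preserves filtered colimits and the initial object. Suppose also that for every normal monomorphism $X\to Y$ and every map $FX\to P$, the map
\[
GP\sqcup_XY\longrightarrow G(P\sqcup_{FX}FY)
\]
is a weak equivalence of $\cM$. Then $\cC$ has a left proper combinatorial model structure whose weak equivalences and fibrations are created by $G$ from $\cM$. The maps $F\partial T\to FT$ generate its cofibrations, and $(F,G)$ is a Quillen equivalence.
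\end{lemma}

\begin{proof}
By Kan's transfer theorem \cite[Theorem 11.3.2]{Hir}, the model structure exists provided that $G$ sends transfinite composites of pushouts of maps $Fj$, with $j$ a generating trivial cofibration, to weak equivalences. For one such pushout $P\to Q$, the map $GP\to GQ$ is a pushout of $j$ followed by a weak equivalence. Transfinite composites follow because $G$ preserves filtered colimits.

For left properness, let $P\to P'$ be a weak equivalence and let $P\to Q$ be a pushout of $F\partial T\to FT$. By hypothesis, $GQ\to G(Q\sqcup_PP')$ is weakly equivalent to $GP\sqcup_{\partial T}T\to GP'\sqcup_{\partial T}T$. This is a weak equivalence because $\cM$ is left proper. Transfinite induction and retracts extend the conclusion to all cofibrations $P\to Q$.

The hypothesis for $\emptyset\to X$, with $P$ initial, shows that $X\to GFX$ is a weak equivalence for $X$ normal. Hence a map $FX\to P$ is a weak equivalence if and only if its adjoint $X\to GP$ is one.
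\end{proof}

\begin{theorem}\label{thm:model}
The category $\RelOp$ has a left proper combinatorial model structure with the following properties.
\begin{enumerate}
\item The weak equivalences are the local equivalences.
\item A map $f$ is a fibration if and only if $\Nx f$ is an operadic fibration.
\item Every cofibrant object is a simple broad poset.
\item The adjunction $\xi\colon\dsets\rightleftarrows\RelOp:\Nx$ is a Quillen equivalence for the operadic model structure.
\end{enumerate}
The full subcategory of relative broad posets has a model structure with the same properties, in which $\xi$ is followed by the reflection.
\end{theorem}

\begin{proof}
Lemma \ref{lem:transfer} applies by Proposition \ref{prop:glue}(1). This gives the model structure, (2) and (4), and Theorem \ref{thm:formula} gives (1). A cofibrant object is a retract of a cell complex, and a cell complex is a simple broad poset by Proposition \ref{prop:glue}(2). Suboperads of simple broad posets are again such, which gives (3).

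The relative broad posets are the objects orthogonal to the fold maps $C_n\sqcup_{\partial C_n}C_n\to C_n$ and to the map from the free isomorphism to $\eta$. These are maps between finitely presentable objects. So the subcategory is reflective, locally presentable and closed under filtered colimits. By Proposition \ref{prop:glue}(2), the pushouts which occur in Lemma \ref{lem:transfer} are computed in $\RelOp$, and the same proof applies.
\end{proof}

The analogue of the last assertion for Thomason's model structure is due to Raptis \cite{Rap}.

\begin{coro}
Let $\cC\subseteq\RelOp$ be a full subcategory containing all relative simple broad posets. Then $L$ exhibits $\Op_\infty$ as the localization of $\cC$ at the local equivalences.
\end{coro}

\begin{proof}
For $\cC=\RelOp$, this holds because $\Nx$ is a right Quillen equivalence, preserves all weak equivalences, and satisfies $\ell\Nx\simeq L$. In general, a functorial cofibrant replacement takes values in $\cC$, and is inverse to $\cC\subseteq\RelOp$ up to natural local equivalence.
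\end{proof}

For $\cC=\RelOp$ this is the main theorem of \cite{ACP25}, stated with the convention of \cite{BK} on weak equivalences.

\subsection{A Thomason model structure on operads}

The stable model structure of Ba\v{s}i\'c and Nikolaus \cite{BN} is a left Bousfield localization of the operadic one. In it $C_1\to\eta$ is a weak equivalence, and its homotopy theory is that of connective spectra.

\begin{theorem}\label{thm:thomason}
Suppose that $C_1\to\eta$ is a weak equivalence of $\cM$, as in the stable model structure. Then $\Op$ has a left proper combinatorial model structure whose weak equivalences are the maps $f$ such that $\Nd f$ is a weak equivalence of $\cM$. It is Quillen equivalent to $\cM$, and every cofibrant object is a simple broad poset.
\end{theorem}

\begin{proof}
Let $FX$ be the underlying operad of $\xi X$. The right adjoint of $F$ is $GP=\Nx(P^\sharp)$, which preserves filtered colimits and the initial object.

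A localization is a homotopy pushout of copies of $C_1\to\eta$. So by Theorem \ref{thm:formula}, $\nu_Q$ is a weak equivalence of $\cM$ for every relative operad $Q$. This has two consequences. First, $G$ and $\Nd$ create the same weak equivalences. Second, $\Nx Q\to\Nx(Q^\sharp)$ is a weak equivalence of $\cM$.

Take $Q=P^\sharp\sqcup_{\xi X}\xi Y$, whose underlying operad is $P\sqcup_{FX}FY$. Proposition \ref{prop:glue}(1) and the second consequence give the hypothesis of Lemma \ref{lem:transfer}. The claim on cofibrant objects follows as in Theorem \ref{thm:model}.
\end{proof}

\section{Delocalization by families of sets}

\noindent Recall the operad $\cD(S)$ from the introduction; it is a simple broad poset. An $\infty$-operad $\cO$ is \emph{unital} if $\cO(C_0)\to\cO(\eta)$ is an equivalence. A map in $\PSh$ is a \emph{universal localization} if each of its base changes is a localization. The nerve of a broad poset is a complete dendroidal Segal space, and $\Op_\infty$ is closed under limits in $\PSh$. So for a map from such a nerve to an $\infty$-operad, the condition covers all base changes in $\Op_\infty$.

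\begin{theorem}\label{thm:sets}
For every $\infty$-operad $\cO$ there are a set $S$, a full suboperad $P\subseteq\cD(S)$ and a universal localization $\Nd P\to\cO$. If $\cO$ is unital, one can arrange that $K=\emptyset$ for every object $(K,U)$ of $P$.
\end{theorem}

The proof rests on two lemmas about Construction \ref{con:groth}.

\begin{lemma}\label{lem:univ}
Let $I$ be a poset, let $F\colon I\to\omg$ be a functor, and let $Y$ be the colimit of $F$ in $\PSh$. There is a universal localization $\Nd\int_IF\to Y$.
\end{lemma}

\begin{proof}
Put $P=\int_IF$, and let $P_i\subseteq P$ be the sieve on the objects $p$ with $|p|\leq i$. A dendrex with root $p$ lies in $\Nd P_i$ exactly when $|p|\leq i$. So the diagram $i\mapsto(\Nd P_i)_T$ is a coproduct, indexed by $(\Nd P)_T$, of corepresentable functors. These have contractible colimits, so $\Nd P=\colim_i\Nd P_i$ in $\PSh$. The maps $\varphi_i\colon P_i\to F(i)$ are natural in $i$ and induce $\Nd P\to Y$.

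Given $Z\to Y$, put $Z_i=F(i)\times_YZ$. Since colimits are universal, $\Nd P\times_YZ\to Z$ is the colimit of the maps $\Nd P_i\times_{F(i)}Z_i\to Z_i$. Each of these is in turn the colimit, over all $T\to Z_i$, of the maps
\[
\Nd(P_i\times_{F(i)}T)\longrightarrow T.
\]
By Lemmas \ref{lem:colim} and \ref{lem:Lhtpy}, it suffices to show that $P_i\times_{F(i)}T\to T$ is a homotopy equivalence for every map of trees $f\colon T\to F(i)$. It has the section $e\mapsto((i,fe),e)$, and the weak equivalences $(p,e)\to((i,fe),e)$ provide the homotopy.
\end{proof}

\begin{lemma}\label{lem:embed}
Suppose that any two elements of $I$ with a common upper bound have a least one. Then the operad $\int_IF$ is isomorphic to a full suboperad of some $\cD(S)$. If no tree $F(i)$ has a leaf, all objects of this suboperad have $K=\emptyset$.
\end{lemma}

\begin{proof}
For objects $p,q$ of $\int_IF$, write $p\preceq q$ if $|p|\leq|q|$ and $\varphi_{|q|}p\leq\varphi_{|q|}q$. This is a partial order. Write $p\perp q$ if $|p|$ and $|q|$ have an upper bound $j$ such that $\varphi_jp$ and $\varphi_jq$ are incomparable. By (T2) and the hypothesis on $I$, this condition does not depend on the choice of $j$. We never have $p\perp p$. Since the edges $\geq$ a given edge form a chain,
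\begin{equation}\label{eq:perp}
p\preceq p',\quad q\preceq q',\quad p'\perp q'\quad\Longrightarrow\quad p\perp q.
\end{equation}

Call a set of objects \emph{consistent} if it contains no pair $p\perp q$. By \eqref{eq:perp}, the upward closure of a consistent set is consistent. Let $S$ be the set of all consistent, upward closed sets of objects, and put $U(p)=\{s\in S: p\in s\}$. Using the upward closures of $\{p\}$ and of $\{p,q\}$, we find that $U(p)\neq\emptyset$ and
\begin{equation}\label{eq:U}
U(p)\subseteq U(q)\iff p\preceq q,\qquad\quad U(p)\cap U(q)=\emptyset\iff p\perp q.
\end{equation}

For $j\in I$ and a leaf $\lambda$ of $F(j)$, put
\[
A(j,\lambda)=\{p: |p|\leq j\text{ and }\lambda\leq\varphi_jp\}.
\]
Its image in $F(j)$ is a chain, so it is consistent. Let $s(j,\lambda)\in S$ be its upward closure, and put
\[
K(p)=\{s(j,\lambda): p\in A(j,\lambda)\}\subseteq U(p).
\]
If there are no leaves, all $K(p)$ are empty. The assignment $p\mapsto(K(p),U(p))$ is injective by \eqref{eq:U}. We check that it preserves and reflects the existence of operations.

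Suppose there is an operation $(p_1,\dots,p_n)\to q$. By (T1), the $p_k$ are $\preceq q$ and pairwise $\perp$. So the $U(p_k)$ are pairwise disjoint subsets of $U(q)$. If $q\in A(j,\lambda)$, apply (T1) to the image of the operation in $F(j)$. This gives $p_k\in A(j,\lambda)$ for some $k$. Hence $K(q)\subseteq\bigcup_kK(p_k)$.

Conversely, suppose that the $U(p_k)$ are pairwise disjoint subsets of $U(q)$ and that $K(q)\subseteq\bigcup_kK(p_k)$. Put $i=|q|$. By \eqref{eq:U}, all $|p_k|\leq i$, and the edges $\varphi_ip_k$ are pairwise incomparable and $\leq\varphi_iq$. Let $\lambda\leq\varphi_iq$ be a leaf of $F(i)$. Then $s(i,\lambda)\in K(q)$, so $s(i,\lambda)\in U(p_k)$ for some $k$. The consistent set $s(i,\lambda)$ thus contains both $p_k$ and the object $(i,\lambda)$, so $\varphi_ip_k$ and $\lambda$ are comparable. Since leaves are minimal, $\lambda\leq\varphi_ip_k$. By (T1), there is an operation $(p_1,\dots,p_n)\to q$.
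\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Let $\cC$ be the $\infty$-category of elements of the presheaf $\cO$. Then $\cO$ is the colimit in $\PSh$ of the projection $\cC\to\omg$.

If $\cO$ is unital, we replace $\cC$ by its full subcategory on the trees without leaves. This does not change the colimit, for the following reason. Let $\overline T$ be obtained from $T$ by putting a nullary vertex on each leaf. Every map from $T$ to a tree without leaves extends uniquely to $\overline T$. The map $\cO(\overline T)\to\cO(T)$ is an equivalence, by the Segal condition and unitality. So the inclusion of the subcategory has a left adjoint, and is therefore cofinal.

There is a poset $I_0$ with a localization $I_0\to\cC$, by \cite{BK} or by Theorem \ref{thm:main} applied to a simplicial set. Localizations are cofinal \cite[Proposition 7.1.10]{Cis}. Let $I$ be the poset of finite nonempty chains in $I_0$, ordered by inclusion. The functor $\max\colon I\to I_0$ is cofinal by Quillen's Theorem A. Indeed, for $a\in I_0$, the poset of chains with $\max\sigma\geq a$ is contracted by the zigzag
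\[
\sigma\supseteq\sigma_{\geq a}\subseteq\sigma_{\geq a}\cup\{a\}\supseteq\{a\}.
\]
Two chains with an upper bound in $I$ have their union as least upper bound.

The composite $F\colon I\to I_0\to\cC\to\omg$ is a functor between ordinary categories, and its colimit in $\PSh$ is $\cO$. In the unital case no $F(i)$ has a leaf. Lemmas \ref{lem:univ} and \ref{lem:embed} now show that $P=\int_IF$ has the required properties.
\end{proof}

Algebras over any unital $\infty$-operad are thus prefactorization algebras on a family of sets, subject only to the condition that certain inclusions be sent to equivalences.

\begin{rmk}
Unitality is necessary for the last assertion of Theorem \ref{thm:sets}. An operad of disjoint inclusions is unital. Any localization of it is a pushout along copies of $\overline{C_1}\to\overline\eta$, and unital $\infty$-operads are closed under colimits \cite[\S2.3.1]{HA}.
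\end{rmk}

\end{document}
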